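# A perceptron proof of the Appert–Catoni bound for k-means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Appert and Catoni bounded the expected excess risk of empirical $k$-means in a Hilbert ball of radius $B$ by $16B^2\log(n/k)\sqrt{k\log k/n}$. We give a short elementary proof. It yields their uniform, high-probability and expectation bounds, and their general bound for the linear $k$-means criterion, with no loss in any constant. It also improves the order of their bound by a factor $\sqrt{\min\{\log k,\log(n/k)\}}$. The proof runs a single perceptron with a decreasing step size and takes a union bound over its transcripts.

## 1. Background and results

Throughout, $H$ is a real separable Hilbert space, $k\ge2$ and $n\ge2k$. We write $P$ for the law of an observation and $P_n$ for the empirical measure of $n$ independent copies. Estimators are assumed measurable.

### Previous results

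For data in the unit ball, Biau, Devroye and Lugosi [3] bounded the excess $k$-means risk by $O(k/\sqrt n)$. Bartlett, Linder and Lugosi [2] proved a lower bound of order $\sqrt{k^{1-4/d}/n}$ in dimension $d$. Fefferman, Mitter and Narayanan [7] reached $\sqrt{k/n}$ up to logarithms. Other proofs of that rate are due to Foster and Rakhlin [8], Klochkov, Kroshnin and Zhivotovskiy [9], and Bucarelli, Larsen, Schwiegelshohn and Toftrup [5].

Appert and Catoni [1, Proposition 18] obtained smaller logarithmic factors and an explicit constant:

$$
16B^2\log(n/k)\sqrt{\frac{k\log k}{n}}. \tag{1}
$$

They deduce it from a bound for a linear criterion [1, Lemma 15], proved by PAC-Bayesian chaining. Their bounds for robust and information $k$-means are substitutions into the same lemma.

Cohen-Addad, Lattanzi and Schwiegelshohn [6] later obtained an excess-risk rate of order $\sqrt{k\log k/n}$, the best order known to us. We quote only their stated rate and do not recover it. Our subject is the explicit theorem of [1], including its uniform and linear forms.

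### What is new

We give an elementary proof of the following two theorems, which strengthen Lemma 15 and Proposition 18 of [1]. Fix $\delta\in(0,1)$ and put

$$
\Lambda=\sqrt{\log(n/k)\,\log(2nk+1)},\qquad t=\sqrt{\frac{2\log(1/\delta)}{n}}.
$$

**Theorem 1 (linear criterion).** Let $W$ be a bounded random vector in $H$, and let $\Theta\subset H^k$ be nonempty and bounded. Put

$$
f_\theta(w)=\min_{j\le k}\langle\theta_j,w\rangle,\qquad
M=\operatorname{ess\,sup}\|W\|\cdot\sup_{\theta\in\Theta}\Big(\sum_j\|\theta_j\|^2\Big)^{1/2}.
$$

Suppose that almost surely $f_\theta(W)\in[a,b]$ for all $\theta\in\Theta$, and let $r=(b-a)/2$. Then

$$
D:=\mathbb E\sup_{\theta\in\Theta}(P-P_n)f_\theta\ \le\ 2\Lambda\sqrt{\frac{M^2+r^2}{n}}+2r\sqrt{\frac{2k}{n}}. \tag{2}
$$

Let $\theta^*\in\Theta$ be fixed, and let the estimator $\hat\theta\in\Theta$ minimize $P_nf_\theta$ over $\Theta$ to within $\varepsilon$. Each of the following holds with probability at least $1-\delta$:

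- (a) $\sup_{\theta\in\Theta}(P-P_n)f_\theta\le D+rt$;
- (b) $\sup_{\theta\in\Theta}(P-P_n)(f_\theta-f_{\theta^*})\le D+2rt$;
- (c) $Pf_{\hat\theta}-\inf_{\theta\in\Theta}Pf_\theta\le D+2rt+\varepsilon$.

The left side of (c) has expectation at most $D+\varepsilon$.

**Theorem 2 ($k$-means).** Let $X$ lie almost surely in $\mathcal B=\{x\in H:\|x\|\le B\}$. Let $R(c)=P\min_j\|X-c_j\|^2$, and let $R_n$ be its empirical version. Put

$$
g_c(x)=\min_j\big(\|c_j\|^2-2\langle c_j,x\rangle\big),\qquad
\Delta=B^2\min\Big\{4,\ 6(1+\Lambda)\sqrt{k/n}\Big\}.
$$

Then $\Delta$ is at most the Appert–Catoni bound (1). Let $c^*\in\mathcal B^k$ be fixed, and let the estimator $\hat c\in\mathcal B^k$ minimize $R_n$ to within $\varepsilon$. Each of the following holds with probability at least $1-\delta$:

- (a) $\sup_{c\in\mathcal B^k}(P-P_n)g_c\le\Delta+2B^2t$;
- (b) $\sup_{c\in\mathcal B^k}\big[R(c)-R(c^*)-R_n(c)+R_n(c^*)\big]\le\Delta+4B^2t$;
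- (c) $R(\hat c)-\inf_{H^k}R\le\Delta+4B^2t+\varepsilon$.

The left side of (c) has expectation at most $\Delta+\varepsilon$.

Since $\log(2nk+1)\asymp\log(n/k)+\log k$, the factor $1+\Lambda$ is smaller than $\log(n/k)\sqrt{\log k}$ by the order stated in the abstract. For $n=k^2$, it replaces $\log^{3/2}k$ by $\log k$.

### Tools

Besides the inequalities of Jensen and Cauchy–Schwarz, we use two textbook facts. Let $\sigma=(\sigma_1,\dots,\sigma_n)$ be independent uniform signs, independent of the sample.

*Symmetrization* [11, Lemma 26.2]. For a countable, uniformly bounded class of measurable functions,

$$
\mathbb E\sup_f(P-P_n)f\le\frac2n\,\mathbb E\sup_f\sum_i\sigma_if(W_i).
$$

*Bounded differences* [4, Theorem 6.2]. Suppose a function $Z$ of $n$ independent variables changes by at most $\beta$ when one variable is changed. Then $Z\le\mathbb EZ+\beta\sqrt{n\log(1/\delta)/2}$ with probability at least $1-\delta$.

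By continuity, all suprema over $\Theta$ may be restricted to a countable dense subset.

## 2. Proof of the main estimate (2)

If $M=0$ or $r=0$, then $D=0$. Otherwise rescale $W$ and $\Theta$ inversely, so that $\|W\|\le1$ and $\sum_j\|\theta_j\|^2\le M^2$ on $\Theta$. Condition on the sample $w_1,\dots,w_n$, and define $F:H^k\to\mathbb R^n$ by

$$
F(y)_i=\min_j\langle y_j,w_i\rangle-\frac{a+b}2 .
$$

Then $\|F(\theta)\|_\infty\le r$ for $\theta\in\Theta$. By symmetrization, it suffices to prove

$$
\mathbb E_\sigma\sup_{\theta\in\Theta}\langle\sigma,F(\theta)\rangle\le\Lambda\sqrt{n(M^2+r^2)}+r\sqrt{2nk}. \tag{3}
$$

Set

$$
L=\lfloor\log_2(n/k)\rfloor,\qquad h_\ell=r\,2^{-\ell/2},\qquad \gamma=\sqrt2-1,
$$

so that $h_{\ell-1}-h_\ell=\gamma h_\ell$.

### Step 1. Describe $\theta$ by a word

Given $\theta\in\Theta$, start from $y=0\in H^k$ and perform rounds $\ell=1,\dots,L$, without resetting $y$ between rounds.

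> **Round $\ell$.** While there are $i\le n$, $j\le k$ and $s=\pm1$ with $s\langle\theta_j-y_j,w_i\rangle>h_\ell$, choose such a triple, add $s\,h_\ell w_i$ to $y_j$, and write down the letter $(i,j,s)$. When there is no such triple, write a comma.

An update in round $\ell$ decreases $\sum_j\|\theta_j-y_j\|^2$ by

$$
2h_\ell\, s\langle\theta_j-y_j,w_i\rangle-h_\ell^2\|w_i\|^2\ \ge\ h_\ell^2 .
$$

So every round ends, and the numbers $m_\ell$ of updates in the successive rounds satisfy $\sum_\ell m_\ell h_\ell^2\le M^2$.

Let $\omega_\ell$ be the whole word written by the end of round $\ell$. Its length is $|\omega_\ell|=\sum_{p\le\ell}(m_p+1)$. Since $\sum_{\ell\ge p}h_\ell^2\le2h_p^2$ and $\sum_{p\ge1}h_p^2\le r^2$,

$$
\sum_{\ell=1}^Lh_\ell^2\,|\omega_\ell|\ \le\ 2\sum_{p=1}^L(m_p+1)h_p^2\ \le\ 2(M^2+r^2). \tag{4}
$$

Let $y^\ell$ be the value of $y$ at the end of round $\ell$. The stopping rule gives $|\langle\theta_j-y_j^\ell,w_i\rangle|\le h_\ell$ for all $i,j$. Hence

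$$
\|F(\theta)-F(y^\ell)\|_\infty\le h_\ell. \tag{5}
$$

### Step 2. Approximate $F(\theta)$ from the word

Put $v_0=0\in\mathbb R^n$. Obtain $v_\ell$ by moving each coordinate of $v_{\ell-1}$ towards the same coordinate of $F(y^\ell)$, stopping on arrival or after distance $\gamma h_\ell$, whichever comes first. We claim that

$$
\|F(\theta)-v_\ell\|_\infty\le h_\ell. \tag{6}
$$

This holds for $\ell=0$. For the induction step, fix a coordinate $i$. By symmetry, suppose that it moves upwards or stays put, so that

$$
v_{\ell,i}=\min\{F(y^\ell)_i,\ v_{\ell-1,i}+h_{\ell-1}-h_\ell\}.
$$

Both entries of the minimum are at least $F(\theta)_i-h_\ell$, by (5) and the induction hypothesis. The first is at most $F(\theta)_i+h_\ell$, by (5). This proves (6).

Our alphabet has $Q=2nk+1$ symbols, including the comma. Let $\Omega_\ell$ be the set of all words that contain exactly $\ell$ commas and end in a comma. Summing over the $\ell$ blocks of letters gives

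$$
\sum_{\omega\in\Omega_\ell}Q^{-|\omega|}=\Big(\sum_{m\ge0}(Q-1)^mQ^{-m-1}\Big)^\ell=1. \tag{7}
$$

Any $\omega\in\Omega_\ell$ determines $y^1,\dots,y^\ell$: replay its updates, which requires no knowledge of $\theta$. It therefore determines the increment $u(\omega)=v_\ell-v_{\ell-1}$, and $\|u(\omega)\|_\infty\le\gamma h_\ell$.

### Step 3. Take a union bound over words

Let $\theta=\theta(\sigma)\in\Theta$ depend arbitrarily on the signs, so that its words $\omega_\ell$ are random. For $\lambda>0$, Jensen's inequality, the bound $\cosh x\le e^{x^2/2}$ and (7) give

$$
\exp\Big(\mathbb E\big[\lambda\langle\sigma,u(\omega_\ell)\rangle-|\omega_\ell|\log Q\big]\Big)
\le\sum_{\omega\in\Omega_\ell}Q^{-|\omega|}\,\mathbb Ee^{\lambda\langle\sigma,u(\omega)\rangle}
\le e^{n\lambda^2\gamma^2h_\ell^2/2}.
$$

Taking logarithms and optimizing over $\lambda$ yields

$$
\mathbb E\langle\sigma,u(\omega_\ell)\rangle\le\gamma\sqrt{2n\log Q}\,\sqrt{h_\ell^2\,\mathbb E|\omega_\ell|}.
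$$

By (6), $F(\theta)$ differs from $v_L=\sum_{\ell=1}^L u(\omega_\ell)$ by at most $h_L$ in each coordinate. Summing over $\ell$, and applying Cauchy–Schwarz and (4), we get

$$
\mathbb E\langle\sigma,F(\theta)\rangle\le\sqrt{4\gamma^2L\cdot n(M^2+r^2)\log Q}+nh_L .
$$

Now $4\gamma^2<0.69<\log2$, so $4\gamma^2L\le\log(n/k)$. Also $2^{-L}\le2k/n$, so $nh_L\le r\sqrt{2nk}$. Since $\sigma$ takes finitely many values and $\theta(\sigma)$ was arbitrary, (3) follows. This proves (2). ∎

## 3. The remaining assertions

### Deviations and excess risk in Theorem 1

The suprema in (a) and (b) both have mean $D$, because $\mathbb E(P-P_n)f_{\theta^*}=0$. Changing one observation changes them by at most $2r/n$ and $4r/n$ respectively. Bounded differences gives (a) and (b).

For each fixed $\theta^*$, the quantity $Pf_{\hat\theta}-Pf_{\theta^*}-\varepsilon$ is at most the supremum in (b). It therefore has mean at most $D$, and is at most $D+2rt$ with probability at least $1-\delta$. Let $\theta^*$ run through a sequence along which $Pf_{\theta^*}$ decreases to its infimum. The corresponding events decrease, so their intersection also has probability at least $1-\delta$. This gives (c), and the same limit gives the expectation bound. ∎

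### Proof of Theorem 2

By scaling, take $B=1$. We use a centered version of the linearization in [1]:

$$
W=(-2X,\,1),\qquad\theta_j=\big(c_j,\ \|c_j\|^2-\tfrac12\big)\qquad\text{in }H\times\mathbb R .
$$

For $c\in\mathcal B^k$ we have $f_\theta(W)=g_c(X)-\frac12$ and $g_c(X)\in[-1,3]$, so we may take $r=2$. Also $\|W\|^2\le5$ and $\|\theta_j\|^2\le5/4$, so $M^2\le25k/4$. As $k\ge2$, estimate (2) gives

$$
D\le\frac{\Lambda\sqrt{25k+16}+\sqrt{32k}}{\sqrt n}\le6(1+\Lambda)\sqrt{k/n}.
$$

Trivially $D\le2r=4$, so $D\le\Delta$.

The loss $\min_j\|x-c_j\|^2$ equals $g_c(x)+\|x\|^2$, and the last term cancels when two values of $c$ are compared. Projecting the centers onto $\mathcal B$ does not increase their distance to any point of $\mathcal B$, so $\inf_{H^k}R=\inf_{\mathcal B^k}R$. Thus (a)–(c) and the expectation bound follow from Theorem 1.

It remains to compare $\Delta$ with (1). Put $z=\log_2(n/k)\ge1$. Since $nk\ge8$,

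$$
2nk+1\le2^{1.1}nk=2^{z+1.1}k^2\le k^{z+3.1}.
$$

Therefore

$$
\Lambda^2\le0.7\,z(z+3.1)\log k\le\big(z+1/\sqrt2\big)^2\log k. \tag{8}
$$

The last step holds because $0.3z^2-0.76z+0.5$ has negative discriminant. Using $\sqrt{\log k}\ge0.8$, we obtain

$$
\Delta\le(6z+12)\sqrt{k\log k/n}. \tag{9}
$$

The bound (1) is at least $11z\sqrt{k\log k/n}$. For $z\ge3$, this exceeds the right side of (9). For $1\le z\le3$, convexity gives $\sqrt{n/k}=2^{z/2}\le2z$, so (1) is at least $11\cdot0.8/2>4\ge\Delta$. ∎

### The other constants of Appert and Catoni

Lemma 15 of [1] consists of (a)–(c) and the expected excess-risk bound of Theorem 1, with $D$ replaced by

$$
\big(\sqrt8\,z+2\big)M\sqrt{\frac{\log k}{n}}
+\sqrt{\frac{(\sqrt2+1)\big(k(b-a)^2+2M^2\log(ek)\big)}{n}}. \tag{10}
$$

Since $|f_\theta(W)|\le M$, we may intersect $[a,b]$ with $[-M,M]$ and assume $r\le M$. By (8), the first term of (2) is then at most the first term of (10). The second term of (2) equals $\sqrt{2k(b-a)^2/n}$, which is at most the second term of (10). So Theorem 1 implies that lemma in full, and can replace it in the applications to robust and information $k$-means.

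Proposition 18 of [1] also states part (a) with the unsimplified quantity

$$
B^2\Big(6\sqrt2\,z+6+\sqrt{2(\sqrt2+1)(9+17/\log k)}\Big)\sqrt{k\log k/n}
$$

in place of (1). The last summand in the parentheses exceeds $6$, so this form follows from (9) as well.

## 4. Comparison of proofs and credit

The proof in [1] perturbs the parameter by an infinite-dimensional Gaussian process, which requires extending the inner product beyond $H$. It then uses a PAC-Bayesian inequality, two Gaussian maximal inequalities, a separate influence-function argument at the coarsest scale, and weak compactness to produce a minimizer. None of these is needed here. Our argument is still multiscale, but it treats every scale in the same way, and its only geometry is the expansion of a square in Step 1.

The proofs in [5, 8, 9] estimate covering numbers and then chain. The short argument in [8] rests on the Rudelson–Vershynin entropy theorem, and the $k$-means argument in [5] rests on terminal embeddings. For fixed $k$, these three bounds carry a factor of at least $\log^{3/2}n$, so they do not imply (1).

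Several ingredients of our proof are classical. The decrease of squared distance is the perceptron argument of Novikoff [10]. Zhang [14] used mistake bounds to construct sup-norm covers of linear classes, and [5] uses a related greedy construction for subspace clustering. Step 3 is the usual finite-class maximal inequality, with code lengths as weights.

Two choices make these ingredients strong enough to give (1).

1. **The perceptron is never restarted.** Separate covers at each scale would spend the budget $M^2$ a total of $L$ times and give the insufficient factor $\log(n/k)\sqrt{\log(nk)}$. Inequality (4) spends it once, which turns $L$ into $\sqrt L$. Gains of this kind underlie Talagrand's ellipsoid theorem [12, §4.1] and van Handel's interpolation method [13]. Here the gain comes directly from counting updates, and neither theory is used.

2. **The increments are clipped.** Step 2 moves by at most $h_{\ell-1}-h_\ell$, where the triangle inequality would allow $h_{\ell-1}+h_\ell$. This is what preserves the constants.
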